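# The sharp gap between Gaussian signaling and capacity under arbitrary additive noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zamir and Erez showed in 2004 that a white Gaussian input comes within 1/2 bit per real dimension of the capacity of every power-constrained additive-noise channel. For colored Gaussian noise they found the worst loss to be $\log_2(e)/(2e)\approx0.265$ bit. We prove that this smaller constant holds for every noise, with arbitrary distribution and memory. More precisely, we determine the worst-case loss at every signal-to-noise ratio, show that Gaussian noise is extremal, and show that the white Gaussian input is minimax optimal. As a consequence, the capacity of a broadband MIMO power-line channel is within $\log_2(e)/(2e)$ bit per real input of its Gaussian information rate, at every power level.

## 1. Introduction and results

Logarithms are natural unless bits are mentioned. For a noise vector $N\in\mathbb R^n$ and a power $P>0$, put
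$$C(N)=\sup_{\mathbb E|X|^2\le nP} I(X;X+N),\qquad G\sim\mathcal N(0,P\,\mathrm{Id}_n).$$
Inputs are always independent of the noise. The coordinates of $N$ may be dependent, so $N$ can be a block of any noise process. Write $\operatorname{Var}N=\mathbb E|N-\mathbb EN|^2$ and $\mathsf{snr}=nP/\operatorname{Var}N$.

Shlezinger, Shaked and Dabora [1] studied the capacity of power-line channels, whose noise is non-Gaussian, correlated and cyclostationary. They observed numerically that Gaussian signaling is close to optimal at high SNR. We answer the general question behind that observation: **how much can Gaussian signaling lose at a given SNR, when the noise is arbitrary?**

### Previous results

- Zamir and Erez [2] proved $C(N)\le I(G;G+N)+\frac n2\log2$ for every $N$. For Gaussian noise they obtained the worst-case loss of $1/(2e)$ nats per dimension. The universal constant was therefore known to lie between 0.265 and 0.5 bit. Philosof and Zamir [3] extended the upper bound to MIMO channels. Half a bit is still the general bound quoted in recent work [4, 5].
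- Shannon's entropy bounds [6] limit the loss to $\frac12\log(1+1/\mathsf{snr})$ per dimension. The bounds in [1] extend Shannon's to periodic MIMO channels. The gap between those upper and lower bounds can be arbitrarily large at low SNR.
- Gavalakis, Kontoyiannis and Madiman [4] proved that a Gaussian input achieves a fraction $\mathsf{snr}/(3\,\mathsf{snr}+2)$ of capacity. Madiman, Nayar and Tkocz [7] obtained a gap of 0.254 bit for scalar symmetric log-concave noise.

### New results

For $0\le s<\sigma^2\le\infty$, let $\mathcal N_n(s,\sigma^2)$ be the class of noises
$$N=N_0+\sqrt s\,Z\quad\text{with}\quad\operatorname{Var}N\le n\sigma^2,$$
where $N_0$ is arbitrary and $Z$ is an independent standard Gaussian vector. When $\sigma^2=\infty$ there is no moment condition, so $\mathcal N_n(0,\infty)$ contains every noise. The parameter $s$ describes a thermal noise floor, such as the smallest component variance of a Gaussian mixture.

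For $0<\alpha<1$, put $b_\alpha=(\sigma^2-\alpha s)/(1-\alpha)$ and
$$\ell(\alpha)=\frac\alpha2\log\frac{s+P/\alpha}{s+P}-\frac{1-\alpha}2\log\Big(1+\frac P{b_\alpha}\Big),\qquad L(P,s,\sigma^2)=\sup_{0<\alpha<1}\ell(\alpha).$$

**Theorem 1.**

(a) For every $n$ and every $N\in\mathcal N_n(s,\sigma^2)$,
$$C(N)\le I(G;G+N)+nL(P,s,\sigma^2).$$

(b) The constant is optimal, and no other input has a better worst case:
$$\lim_{n\to\infty}\frac1n\ \inf_{\mathbb E|X^*|^2\le nP}\ \ \sup_{\substack{N\in\mathcal N_n(s,\sigma^2)\\ C(N)<\infty}}\big[C(N)-I(X^*;X^*+N)\big]=L(P,s,\sigma^2).$$
The limit is unchanged if $N$ is restricted to have independent Gaussian coordinates with two different variances.

For $s=0$, the constant depends only on $\mathsf{snr}=P/\sigma^2$:
$$L(\mathsf{snr})=\frac12\max_{0\le\alpha\le1}\Big\{\alpha\log\frac1\alpha-(1-\alpha)\log\big(1+(1-\alpha)\mathsf{snr}\big)\Big\}\le L(0)=\frac1{2e}.$$
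The following values are rounded, in bits per real dimension.

| SNR | unrestricted | −10 dB | 0 dB | 10 dB | 20 dB |
|---|---|---|---|---|---|
| Better of the bounds from [2, 6] | 0.5 | 0.5 | 0.5 | 0.069 | 0.0072 |
| Exact worst-case loss | 0.265 | 0.239 | 0.126 | 0.022 | 0.0024 |

The universal constant also holds with any channel matrix.

**Theorem 2.** Let $\mathsf H$ be any real matrix, $N$ any noise, and $X$ any input with finite second moment. For every $P>0$,
$$I(X;\mathsf HX+N)\le I(G;\mathsf HG+N)+\frac{\mathbb E|X|^2}{2eP}.\tag{1}$$
If $X_g$ is a Gaussian input with the same covariance as $X$, then
$$I(X;\mathsf HX+N)\le I(X_g;\mathsf HX_g+N)+\frac{\operatorname{rank}\mathsf H}{2e}.\tag{2}$$

Now consider the channel of [1], with $n_t$ real inputs, $n_r$ real outputs and total power $\tilde P$. A block of $T$ uses, started from a zero input state, has the form $Y^T=\mathsf H_TX^T+W^T$. By [1, Proposition 1 and Theorem 1], its capacity is
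$$C_{\rm PLC}=\lim_{T\to\infty}\frac1T\sup_{\mathbb E|X^T|^2\le T\tilde P}I(X^T;Y^T),$$
where $T$ runs through multiples of the period. Let $I_{\rm white}$ and $I_{\rm Gauss}$ be the corresponding lower limits for the white Gaussian input and for the best Gaussian input.

**Corollary 3.** At every power level,
$$I_{\rm white}\le C_{\rm PLC}\le I_{\rm white}+\frac{n_t}{2e},\qquad I_{\rm Gauss}\le C_{\rm PLC}\le I_{\rm Gauss}+\frac{\min(n_t,n_r)}{2e}.$$
If the matrices $\mathsf H_T$ are invertible, then $n_t/(2e)$ may be replaced by $n_tL(\mathsf{snr})$, where $\mathsf{snr}=\liminf_T T\tilde P/\operatorname{Var}(\mathsf H_T^{-1}W^T)$.

Inequality (2) preserves the input covariance. It therefore also applies under spectral masks and per-wire power constraints.

**Scope of sharpness.** Theorem 1(b) concerns long blocks. Repeating its extremal noise periodically gives a channel with periodic noise bursts, so the white-input constants in Corollary 3 are optimal for periodic channels. The upper bounds also hold for i.i.d. scalar noise and for an optimally colored Gaussian input. We do not claim that the constants are optimal for those two restricted problems.

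### Method

Any improvement on half a bit must use the independence of $X$ and $N$. Indeed, even for dependent $X$ and $N$, the chain rule gives
$$h(N+X)-h(N+G)\le h(X-G)-h(G)\le\tfrac n2\log2,$$
with equality when $X=N\sim\mathcal N(0,P\,\mathrm{Id})$.

We use independence through the duality bound on capacity (see [8]), applied to test densities $e^{-u}$ with $\nabla^2u\preceq\mathrm{Id}/\nu$. The parameter $\nu$ plays the role of a water level. We then run the heat flow on the noise, in the spirit of Stam [9], while moving $\nu$ along an explicit curve.

The main new step is a variance comparison between the noise and its optimal test density (Lemma 7). The first-order conditions we use are analogous to those for log-concave projections [10]. The proof of Lemma 6 uses the idea of Korevaar's concavity maximum principle [11].

## 2. A dual bound on a torus

In Sections 2–4, $N_0$ has mean zero and finite variance, and $N_t=N_0+\sqrt t\,Z$.

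To have compactness, we work on the torus $\mathbb T=\mathbb R^n/(2\pi R\,\mathbb Z)^n$ and let $R\to\infty$ at the end. Functions on $\mathbb T$ are identified with periodic functions on $\mathbb R^n$. Unmarked integrals are Lebesgue integrals over $\mathbb T$. We write $h_{\mathbb T}(Y)$ for the differential entropy of the image of $Y$ in $\mathbb T$.

For $\nu>0$, let $\mathcal K_\nu$ be the convex set of periodic functions $u$ such that $|y|^2/2-\nu u(y)$ is convex on $\mathbb R^n$. Such functions are locally Lipschitz. At a point of differentiability,
$$\nu u(y+z)\le\nu u(y)+\nu\nabla u(y)\cdot z+|z|^2/2 .$$
Taking $z=\pm2\pi Re_i$ gives
$$|\nu\nabla u|\le M:=\pi R\sqrt n.\tag{3}$$

Define
$$\Lambda(t,u)=\mathbb E\,u(N_t)+\log\int e^{-u},\qquad\Phi(t,\nu)=\min_{u\in\mathcal K_\nu}\Lambda(t,u).$$

**Lemma 4.**

(a) The minimum is attained, and $\Phi$ is continuous on $[0,\infty)\times(0,\infty)$.

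(b) If $X$ is centered and independent of $N_s$, and $N_s+X$ has a density, then
$$h_{\mathbb T}(N_s+X)\le\Phi(s,\nu)+\mathbb E|X|^2/(2\nu).$$

(c) For $t>0$, the density $p_t$ of $N_t$ on $\mathbb T$ is smooth and positive, and $-\log p_t\in\mathcal K_t$. Hence $\Phi(t,t)\le h_{\mathbb T}(N_t)$.

*Proof.* (a) Adding a constant to $u$ does not change $\Lambda$. So we may write $u=w/\nu$ with $w\in\mathcal K_1$ and $w(0)=0$. By (3), these $w$ form a compact set in the uniform norm. The function $\Lambda(t,w/\nu)$ is jointly continuous in $(t,\nu,w)$, and (a) follows.

(b) Gibbs' inequality gives $h_{\mathbb T}(N_s+X)\le\mathbb E\,u(N_s+X)+\log\int e^{-u}$. For $u\in\mathcal K_\nu$, the function $x\mapsto u(y+x)-|x|^2/(2\nu)$ is concave. Jensen's inequality, conditionally on $N_s$, gives
$$\mathbb E\,u(N_s+X)\le\mathbb E\,u(N_s)+\mathbb E|X|^2/(2\nu).$$

(c) The density $p_t$ is a convolution with the periodic heat kernel. The function $e^{|y|^2/(2t)}p_t(y)$ is therefore a positive mixture of exponentials of affine functions, and so it is log-convex. For the last assertion, take $u=-\log p_t$. ∎

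## 3. The optimal test density

Fix $0<t<\nu$ throughout this section. Write $p=p_t=e^{-v}$, so that $\nabla^2v\preceq\mathrm{Id}/t$. Let $u$ attain $\Phi(t,\nu)$, normalized so that $q=e^{-u}$ is a probability density on $\mathbb T$. We write $\mathbb E_p$ and $\mathbb E_q$ for expectations over $y\in\mathbb T$.

Differentiating $\Lambda$ along the segment from $u$ to $w$ gives the optimality condition
$$\int(p-q)(w-u)\ge0\qquad\text{for all }w\in\mathcal K_\nu.\tag{4}$$

Let $f(y)=|y|^2/2-\nu u(y)$, let $f^*$ be its Legendre transform, and put
$$c(a)=f^*(a)-|a|^2/2=\max_z\big\{\nu u(a+z)-|z|^2/2\big\}.$$
The function $c$ is periodic and $M$-Lipschitz, and $|a|^2/2+c(a)$ is convex. Since $f^{**}=f$,
$$\nu u(y)=\min_{a\in\mathbb R^n}\big\{|y-a|^2/2+c(a)\big\}.\tag{5}$$
At every point where $f$ is differentiable, hence almost everywhere, the minimizer is unique. It equals
$$A(y)=\nabla f(y)=y-D(y),\qquad\text{where }D(y)=\nu\nabla u(y).$$

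We regard $A$ as a random point of $\mathbb T$ and $D$ as a bounded random vector in $\mathbb R^n$. Geometrically, $A$ labels the flat faces of the graph of $f$. The relation $y\in\partial f^*(\nabla f(y))$ reads
$$c(A+z)\ge c(A)+D\cdot z-|z|^2/2\qquad\text{for all }z\in\mathbb R^n.\tag{6}$$

### 3.1 The faces have equal masses and equal barycenters

**Lemma 5.** The label $A$ has the same law $\mu$ under $p$ and under $q$. There is a Borel map $m:\mathbb T\to\mathbb R^n$ with $|m|\le M$ such that
$$\mathbb E_p[D\mid A]=\mathbb E_q[D\mid A]=m(A).$$

*Proof.* Let $\eta:\mathbb T\to\mathbb R$ and $\xi:\mathbb T\to\mathbb R^n$ be continuous, and put $\varphi_y(a)=\eta(a)+\xi(a)\cdot(y-a)$. For $|\varepsilon|\le1$ define
$$\nu u_\varepsilon(y)=\min_{a\in\mathbb R^n}\big\{|y-a|^2/2+c(a)+\varepsilon\varphi_y(a)\big\}.$$
This function is periodic, and $|y|^2/2-\nu u_\varepsilon(y)$ is a supremum of affine functions. Thus $u_\varepsilon\in\mathcal K_\nu$ for both signs of $\varepsilon$.

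Any minimizer $a_\varepsilon$ lies within a fixed distance of $y$. Where the minimizer in (5) is unique, we therefore have $a_\varepsilon\to A(y)$ as $\varepsilon\to0$. Moreover,
$$\varepsilon\varphi_y(a_\varepsilon)\le\nu\big(u_\varepsilon(y)-u(y)\big)\le\varepsilon\varphi_y(A(y)).$$
So $\nu(u_\varepsilon-u)/\varepsilon$ converges boundedly, almost everywhere, to $\eta(A)+\xi(A)\cdot D$. Applying (4) with both signs of $\varepsilon$ gives
$$\mathbb E_p[\eta(A)+\xi(A)\cdot D]=\mathbb E_q[\eta(A)+\xi(A)\cdot D].$$
Since $\eta$ and $\xi$ are arbitrary, the lemma follows. ∎

Define the variances within faces and their difference:
$$V_p=\mathbb E_p|D-m(A)|^2,\qquad V_q=\mathbb E_q|D-m(A)|^2,\qquad S=V_q-V_p .$$

We record three consequences of Lemma 5. First, since $\nu u=|D|^2/2+c(A)$,
$$\mathbb E_qu-\mathbb E_pu=\frac S{2\nu}.\tag{7}$$

Second, take conditional expectations in (6) for rational $z$, and extend by continuity. For $\mu$-almost every $a$,
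$$c(a+z)\ge c(a)+m(a)\cdot z-|z|^2/2\qquad\text{for all }z.\tag{8}$$

Third, let $\psi$ be smooth and periodic with $\nabla^2\psi\preceq\kappa\,\mathrm{Id}$. Then
$$\mathbb E_r\big[\nabla\psi(y)\cdot(D-m(A))\big]\le\kappa V_r\qquad\text{for }r\in\{p,q\}.\tag{9}$$
To see this, subtract $\nabla\psi(A+m(A))$ from $\nabla\psi(y)=\nabla\psi(A+D)$. The subtracted vector is a function of $A$, so the expectation does not change. The Hessian bound then applies pointwise.

### 3.2 A nonlinear diffusion as a perturbation

**Lemma 6.** If $\theta$ is smooth and periodic and $\mathrm{Id}+\nabla^2\theta$ is positive definite everywhere, then
$$\mathbb E_p\big[\nabla v\cdot(D-\nabla\theta(A))\big]\ge\mathbb E_q\big[\nabla u\cdot(D-\nabla\theta(A))\big].\tag{10}$$

*Proof.* Put $B(y,z)=\nu z-\nabla\theta(y-\nu z)$. For $\varepsilon>0$ we construct a competitor $w=w_\varepsilon$ for (4) by solving
$$w-u=\varepsilon\operatorname{div}\big[B(y,\nabla w)\big]\qquad\text{on }\mathbb T.\tag{11}$$

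*Step 1: there is a $C^2$ solution.* The matrix $B_z=\nu(\mathrm{Id}+\nabla^2\theta(y-\nu z))$ is bounded and uniformly positive definite, and $B_y$ is bounded. Equation (11) is the Euler–Lagrange equation of the functional
$$\int\Big[\frac{(w-u)^2}2+\frac{\varepsilon\nu}2|\nabla w|^2+\frac\varepsilon\nu\,\theta(y-\nu\nabla w)\Big].$$
This functional is continuous, strictly convex and coercive on $H^1(\mathbb T)$, so it has a minimizer $w$.

Difference quotients give $w\in H^2$. Each derivative $w_k=\partial_kw$ is then a weak solution of
$$w_k-\varepsilon\operatorname{div}(B_z\nabla w_k)=\partial_ku+\varepsilon\operatorname{div}B_{y_k}.$$
Both $\partial_ku$ and $B_{y_k}$ are bounded. The De Giorgi–Nash theorem [12, Theorem 8.24] says that weak solutions of such uniformly elliptic equations, with bounded coefficients and data, are Hölder continuous. So $\nabla w$ is Hölder continuous.

Expanding the divergence in (11) now gives a linear uniformly elliptic equation for $w$ whose coefficients and right-hand side are Hölder continuous. By Schauder regularity [12, Theorem 9.19], an $H^2$ solution of such an equation is $C^2$.

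*Step 2: $w\in\mathcal K_\nu$.* Put $g(y)=|y|^2/2-\nu w(y)$. Equation (11) becomes
$$g=f-\varepsilon\nu n+\varepsilon\nu\operatorname{Tr}\big[(\mathrm{Id}+\nabla^2\theta(\nabla g))\,\nabla^2g\big].\tag{12}$$
Consider
$$Q(y,z)=2g(y)-g(y+z)-g(y-z).$$
This function is periodic in $y$ and equals $-|z|^2$ plus a bounded function. It therefore attains its maximum at some point $(y,z)$.

At that point, the first-order conditions give
$$\nabla g(y)=\nabla g(y+z)=\nabla g(y-z)=:a,$$
and the second-order condition gives $\nabla_y^2Q\preceq0$. The coefficient matrix in (12) is thus the same at all three points. Hence
$$Q(y,z)=\big[2f(y)-f(y+z)-f(y-z)\big]+\varepsilon\nu\operatorname{Tr}\big[(\mathrm{Id}+\nabla^2\theta(a))\nabla_y^2Q\big]\le0 .$$
So $Q\le0$ everywhere, and $g$ is convex.

*Step 3: let $\varepsilon\downarrow0$.* By Step 2 and (3), the functions $w_\varepsilon$ are uniformly Lipschitz. By (11), they have the same integral as $u$ and converge to $u$ in distributions. They therefore converge uniformly.

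The corresponding convex functions $g$ converge to $f$, so their gradients converge wherever $f$ is differentiable. Thus $B(y,\nabla w_\varepsilon)\to D-\nabla\theta(A)$ boundedly, almost everywhere.

By (4), (11) and integration by parts,
$$0\le\frac1\varepsilon\int(p-q)(w_\varepsilon-u)=\int(p\nabla v-q\nabla u)\cdot B(y,\nabla w_\varepsilon).$$
Passing to the limit gives (10). ∎

### 3.3 The variance comparison

**Lemma 7.** We have $V_p/t\ge V_q/\nu$. Equivalently,
$$V_q\ge\frac{\nu}{\nu-t}\,S .$$

*Proof.* We show that (10) remains true with $m$ in place of $\nabla\theta$. Put
$$\xi(a)=\mathbb E_p[\nabla v\mid A=a]-\mathbb E_q[\nabla u\mid A=a],\qquad\Gamma=\mathbb E_p[\nabla v\cdot D]-\mathbb E_q[\nabla u\cdot D].$$
The field $\xi$ is bounded. By Lemma 5, inequality (10) says that
$$\int\xi\cdot\nabla\theta\,d\mu\le\Gamma.\tag{13}$$

Fix $\delta>0$, and choose a smooth periodic vector field $\zeta$ with $\int|\zeta-\xi|\,d\mu\le\delta$. For $0<\varepsilon<1$, let $c_\varepsilon$ be a mollification of $c$ at radius $\varepsilon^2$. Then
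$$|c_\varepsilon-c|\le M\varepsilon^2,\qquad|\nabla c_\varepsilon|\le M,\qquad\nabla^2c_\varepsilon\succeq-\mathrm{Id}.$$

Write $\zeta'$ for the Jacobian matrix of $\zeta$. The Hessian of $a\mapsto c_\varepsilon(a+\varepsilon\zeta(a))$ is
$$(\mathrm{Id}+\varepsilon\zeta')^{\mathsf T}\,\nabla^2c_\varepsilon\,(\mathrm{Id}+\varepsilon\zeta')+\varepsilon\sum_i\partial_ic_\varepsilon\,\nabla^2\zeta_i .$$
It is strictly greater than $-(1+K\varepsilon)\mathrm{Id}$ for some $K>0$ depending only on $\zeta$ and $M$. Therefore
$$\theta_\varepsilon(a)=\frac{c_\varepsilon(a+\varepsilon\zeta(a))}{1+K\varepsilon}$$
is admissible in (13). Its gradient is $\nabla c_\varepsilon(a+\varepsilon\zeta(a))+O(\varepsilon)$. Here and below, the error terms are uniform in $a$.

Using first $\nabla^2c_\varepsilon\succeq-\mathrm{Id}$ and then (8), we obtain, for $\mu$-almost every $a$,
$$\begin{aligned}\varepsilon\zeta\cdot\nabla c_\varepsilon(a+\varepsilon\zeta)&\ge c_\varepsilon(a+\varepsilon\zeta)-c_\varepsilon(a)-\tfrac12\varepsilon^2|\zeta|^2\\&\ge c(a+\varepsilon\zeta)-c(a)-O(\varepsilon^2)\\&\ge\varepsilon\,\zeta\cdot m-O(\varepsilon^2).\end{aligned}$$
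So $\zeta\cdot m\le\zeta\cdot\nabla\theta_\varepsilon+O(\varepsilon)$. Integrate against $\mu$, replace $\zeta$ by $\xi$ on both sides, and use (13):
$$\int\xi\cdot m\,d\mu\le\Gamma+2M\delta+O(\varepsilon).$$

Let $\varepsilon\to0$ and then $\delta\to0$. This gives
$$\mathbb E_p\big[\nabla v\cdot(D-m(A))\big]\ge\mathbb E_q\big[\nabla u\cdot(D-m(A))\big].$$
The left side is at most $V_p/t$ by (9). The right side equals $V_q/\nu$ because $\nabla u=D/\nu$. ∎

### 3.4 Using the noise power

**Lemma 8.** For every $b>\nu$,
$$\mathbb E_p[\nabla u\cdot\nabla v]\ge\frac{2n}b-\frac{\mathbb E|N_t|^2}{b^2}+\frac S{\nu-t}\Big(\frac1\nu-\frac2b+\frac t{b^2}\Big)-\frac{\mathbb E|N_t|^2+n\nu}{bR^2}.$$

*Proof.* Let $J=\mathbb E_q|\nabla u|^2$. Lemma 6 with $\theta=0$ gives $\mathbb E_p[\nabla u\cdot\nabla v]\ge J$. It therefore suffices to prove the stated lower bound for $J$.

Since $\Delta u\le n/\nu$ in distributions and $q$ is positive and Lipschitz, we have $J=-\int\nabla u\cdot\nabla q\le n/\nu$. Consequently,
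$$S\le V_q\le\nu^2J\le n\nu.\tag{14}$$

Let $\omega(y)=R^2\sum_i(1-\cos(y_i/R))$, a periodic substitute for $|y|^2/2$. It satisfies
$$0\le\omega\le|y|^2/2,\qquad\nabla^2\omega\preceq\mathrm{Id},\qquad|\nabla\omega|^2\le2\omega,\qquad\Delta\omega=n-\omega/R^2.$$
Apply (4) to $w=\omega/\nu$ and use (7). This gives
$$2\,\mathbb E_q\omega\le2\,\mathbb E_p\omega+S\le\mathbb E|N_t|^2+S.$$
Put $W=\nabla u-\nabla\omega/b$. Since $\mathbb E_q[\nabla u\cdot\nabla\omega]=\mathbb E_q\Delta\omega$, expanding the square gives
$$\mathbb E_q|W|^2\le J-\frac{2n}b+\big(\mathbb E|N_t|^2+S\big)\Big(\frac1{b^2}+\frac1{bR^2}\Big).\tag{15}$$

For a lower bound, put $\lambda=1/\nu-1/b>0$. By (9), $\mathbb E_q[W\cdot(D-m(A))]\ge\lambda V_q$. The Cauchy–Schwarz inequality and Lemma 7 then give
$$\mathbb E_q|W|^2\ge\lambda^2V_q\ge\frac{\lambda^2\nu}{\nu-t}\,S.\tag{16}$$
The lemma follows from (14), (15), (16) and the identity
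$$\lambda^2\nu-\frac{\nu-t}{b^2}=\frac1\nu-\frac2b+\frac t{b^2}.\qquad∎$$

## 4. Moving the water level along the heat flow

Fix $s\ge0$ and $P>0$, and put $\tau=s+P$. For a parameter $d>0$ define
$$F(t,\nu)=\log\nu+\frac t\nu-\log(t+d)-\frac t{t+d}.$$
Its partial derivatives are
$$\partial_\nu F=\frac{\nu-t}{\nu^2},\qquad\partial_tF=\frac1\nu-\frac2{t+d}+\frac t{(t+d)^2}.$$

We have $F(t,t+d)=0$. Also $F(t,t)=1+\log z-z$ with $z=t/(t+d)$, which is negative and strictly increasing in $t$. At $t=0$ we read this value as $\lim_{\nu\downarrow0}F(0,\nu)=-\infty$.

It follows that for $0\le t<\tau$ there is a unique $\nu_d(t)\in(t,t+d)$ with
$$F(t,\nu_d(t))=F(\tau,\tau).\tag{17}$$
Set $\nu_d(\tau)=\tau$. By uniqueness and the implicit function theorem, $\nu_d(t)$ is continuous in $(d,t)$ for $0\le t\le\tau$ and smooth for $0<t<\tau$. On that open interval,
$$\frac{\nu_d'}{\nu_d^2}=-\frac1{\nu_d-t}\Big(\frac1{\nu_d}-\frac2{t+d}+\frac t{(t+d)^2}\Big).\tag{18}$$

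As $d\to\infty$, equation (17) shows that $\nu_d(s)\to\nu_\infty$, where $\nu_\infty>\tau$ is determined by
$$\log(\nu_\infty/\tau)=1-s/\nu_\infty.\tag{19}$$
In particular, $\nu_\infty=eP$ when $s=0$.

**Proposition 9.** Let $\sigma^2<\infty$, and let $N\in\mathcal N_n(s,\sigma^2)$ have a density with finite entropy. Let $X$ be independent of $N$ with $\mathbb E|X|^2<\infty$. For every $d>0$, with $b=s+d$,
$$h(N+X)-h(N+G)\le\frac{\mathbb E|X|^2}{2\nu_d(s)}-\frac n2\Big[\log\Big(1+\frac Pb\Big)+(b-\sigma^2)\Big(\frac1b-\frac1{b+P}\Big)\Big].\tag{20}$$

*Proof.* We may assume that $N_0$ and $X$ are centered. Then $N=N_s$, the vector $N+G$ has the law of $N_\tau$, and $\mathbb E|N_t|^2\le n(\sigma^2+t-s)$. The function
$$\Psi(t)=\Phi(t,\nu_d(t))$$
is continuous on $[s,\tau]$ by Lemma 4(a).

Fix $t\in(s,\tau)$, put $\nu=\nu_d(t)$, and use the notation of Section 3. For $r$ near $t$, the function $\nu u/\nu_d(r)$ belongs to $\mathcal K_{\nu_d(r)}$. Hence
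$$\chi(r):=\Lambda\big(r,\nu u/\nu_d(r)\big)\ge\Psi(r),\qquad\chi(t)=\Psi(t).$$
The heat equation $\partial_tp_t=\frac12\Delta p_t$ and (7) give
$$\chi'(t)=\frac12\mathbb E_p[\nabla u\cdot\nabla v]+\frac{\nu_d'(t)}{\nu}\big(\mathbb E_qu-\mathbb E_pu\big)=\frac12\mathbb E_p[\nabla u\cdot\nabla v]+\frac{\nu_d'(t)}{2\nu^2}S.$$

Apply Lemma 8 with $t+d$ as its parameter. By (18), the terms containing $S$ cancel exactly. We obtain
$$\liminf_{r\uparrow t}\frac{\Psi(t)-\Psi(r)}{t-r}\ge\chi'(t)\ge\frac n2\Big[\frac1{t+d}+\frac{s+d-\sigma^2}{(t+d)^2}\Big]-O(R^{-2}),$$
uniformly for $t\in(s,\tau)$.

A continuous function whose lower left derivative is everywhere nonnegative is nondecreasing. We may therefore integrate this inequality:
$$\Psi(\tau)-\Psi(s)\ge\frac n2\Big[\log\Big(1+\frac Pb\Big)+(b-\sigma^2)\Big(\frac1b-\frac1{b+P}\Big)\Big]-O(R^{-2}).$$
By Lemma 4(b) and (c),
$$h_{\mathbb T}(N+X)\le\Psi(s)+\frac{\mathbb E|X|^2}{2\nu_d(s)},\qquad\Psi(\tau)\le h_{\mathbb T}(N+G).$$
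This proves (20) for the torus entropies, up to an error $O(R^{-2})$.

It remains to let $R\to\infty$. Let $Y$ be $N+X$ or $N+G$, and write $Y=\bar Y+2\pi R\,\mathbf k$ with $\bar Y\in[-\pi R,\pi R)^n$ and $\mathbf k\in\mathbb Z^n$. Then
$$0\le h(Y)-h_{\mathbb T}(Y)=H(\mathbf k\mid\bar Y)\le H(\mathbf k).$$
Since $\mathbb E|\mathbf k|^2\le\mathbb E|Y|^2/(\pi R)^2\to0$, we have $H(\mathbf k)\to0$. Thus $h_{\mathbb T}(Y)\to h(Y)$, and (20) follows. ∎

## 5. Proofs of the main results

Suppose that $N$ has finite variance. If $I(G;G+N)=\infty$, the upper bounds below are trivial. Otherwise $N$ has a density with finite entropy, and the left side of (20) equals $I(X;X+N)-I(G;G+N)$.

### Theorem 1(a) for $\sigma^2<\infty$

Consider the continuous function
$$d\longmapsto\Big(1-\frac P{\nu_d(s)-s}\Big)d.$$
It is negative at $d=P$, because $\nu_d(s)-s<d$. It tends to $\infty$ as $d\to\infty$, because $\nu_\infty-s>P$. Choose $d$ at which it equals $\sigma^2-s$.

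Put $\nu=\nu_d(s)$, $b=s+d$ and $\alpha=P/(\nu-s)$. Then
$$0<\alpha<1,\qquad\nu=s+P/\alpha,\qquad b=b_\alpha,\qquad b-\sigma^2=\alpha d.$$
Equation (17) at $t=s$ reads
$$\log\frac\nu\tau=1-\frac s\nu-\log\Big(1+\frac Pb\Big)-d\Big(\frac1b-\frac1{b+P}\Big).$$
Multiply by $\alpha$ and use $\alpha(1-s/\nu)=P/\nu$:
$$\frac P\nu-(b-\sigma^2)\Big(\frac1b-\frac1{b+P}\Big)=\alpha\log\frac\nu\tau+\alpha\log\Big(1+\frac Pb\Big).$$
For $\mathbb E|X|^2\le nP$, the right side of (20) is therefore at most $n\ell(\alpha)\le nL(P,s,\sigma^2)$. ∎

### Theorem 1(a) for $\sigma^2=\infty$

First suppose that $N$ has finite variance. Apply (20) with any finite variance bound and let $d\to\infty$. This gives
$$I(X;X+N)\le I(G;G+N)+\frac{\mathbb E|X|^2}{2\nu_\infty}.\tag{21}$$

For general $N$, let $N^{(j)}$ have the law of $N$ conditioned on $E_j=\{|N_0|\le j\}$. Inequality (21) applies to $N^{(j)}$. Lower semicontinuity of mutual information gives
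$$I(X;X+N)\le\liminf_jI(X;X+N^{(j)}).$$
Revealing $\mathbf 1_{E_j}$ to the receiver gives
$$\mathbb P(E_j)\,I(G;G+N^{(j)})\le I(G;G+N)+H(\mathbf 1_{E_j}).$$
Since $\mathbb P(E_j)\to1$, inequality (21) holds for $N$ as well.

Finally, put $\alpha=P/(\nu_\infty-s)\in(0,1)$. Equation (19) gives
$$\frac P{2\nu_\infty}=\frac\alpha2\log\frac{\nu_\infty}\tau=\ell(\alpha)\le L(P,s,\infty).\qquad∎$$

### Theorem 1(b)

Taking $X^*=G$ in part (a) gives the upper bound. The lower bound is a water-filling construction, as in the Gaussian case of [2].

Fix $\alpha\in(0,1)$ and $s<s'<b'<\infty$ with $\alpha s'+(1-\alpha)b'\le\sigma^2$. Let $k=\lceil\alpha n\rceil$. Consider the $n$ noises with independent Gaussian coordinates whose variance is $s'$ on a cyclic shift of $\{1,\dots,k\}$ and $b'$ elsewhere. All of them belong to $\mathcal N_n(s,\sigma^2)$ and have finite capacity.

Spending all the power on the $k$ quiet coordinates shows that each of these noises satisfies
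$$C(N)\ge\frac k2\log\Big(1+\frac{nP}{ks'}\Big).$$
On the other hand, every input $X^*$ satisfies
$$I(X^*;X^*+N)\le\sum_i\frac12\log\Big(1+\frac{\mathbb E(X_i^*)^2}{\operatorname{Var}N_i}\Big).$$
Average this over the $n$ shifts and use concavity of the logarithm. If $\mathbb E|X^*|^2\le nP$, then for at least one shift,
$$I(X^*;X^*+N)\le\frac k2\log\Big(1+\frac P{s'}\Big)+\frac{n-k}2\log\Big(1+\frac P{b'}\Big).$$

Subtract, divide by $n$, and let $n\to\infty$. The lower limit in (b) is at least
$$\frac\alpha2\log\frac{s'+P/\alpha}{s'+P}-\frac{1-\alpha}2\log\Big(1+\frac P{b'}\Big).$$
Let $s'\downarrow s$ and $b'\uparrow b_\alpha$, and take the supremum over $\alpha$. ∎

### Theorem 2

For $\mathsf H=\mathrm{Id}$, inequality (1) is (21) with $s=0$ and $\nu_\infty=eP$.

For general $\mathsf H$ of rank $r$, use the singular value decomposition. After an orthogonal transformation of the input and an invertible linear transformation of the output, the output becomes $(X'+N',U)$. Here $X'$ consists of the first $r$ input coordinates, and $(N',U)$ is independent of the input. Therefore
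$$I(X;\mathsf HX+N)=I(X';X'+N'\mid U).$$
The same identity holds for $G$, with $G'\sim\mathcal N(0,P\,\mathrm{Id}_r)$. Apply the case already proved to each conditional law of $N'$ given $U$, and average. Since $\mathbb E|X'|^2\le\mathbb E|X|^2$, this proves (1).

For (2), center $X$ and $X_g$, and let $r\le\operatorname{rank}\mathsf H$ be the rank of the covariance of $\mathsf HX$. Write $\mathsf HX=\mathsf H'X'$, where $X'\in\mathbb R^r$ has identity covariance. Then $\mathsf HX_g$ has the law of $\mathsf H'Z'$, with $Z'$ standard Gaussian in $\mathbb R^r$. Apply (1) to $\mathsf H'$ and $X'$ with $P=1$. ∎

### Corollary 3

Apply (1) with $P=\tilde P/n_t$, and also (2), to the matrix $\mathsf H_T$. Its rank is at most $T\min(n_t,n_r)$. Divide by $T$ and pass to the limit.

When $\mathsf H_T$ is invertible, apply Theorem 1(a) to the noise $\mathsf H_T^{-1}W^T$, and use that $L(\mathsf{snr})$ is continuous and nonincreasing. ∎
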